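\documentclass[seceq]{ptptex}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand\bq{{\bm q}}
\newcommand\bp{{\bm p}}
\newcommand\bn{{\bm n}}
\newcommand\bb{{\bm b}}
\newcommand\cH{{\cal H}}
\newcommand\ap{{\bm\alpha}\cdot{\bm p}}

\title{Orbital Non-Fermi-Liquid Effects in the\\ Magnetic Susceptibility of Quark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
The magnetic susceptibility of unpaired degenerate quark matter, including its orbital part, is derived at weak coupling. The leading thermal correction is a $T^{4/3}$ term, caused by the Hall response of Landau-damped gluons. For the flavor compositions in which it cancels, there is always a $T^2\ln T$ term with a coefficient of order $g^0$. Both dominate the known $g^2T^2\ln T$ term of the spin susceptibility, whose coefficient we also correct. For massless quarks we obtain the complete susceptibility at $T=0$ through order $\alpha_s$.
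}

\begin{document}

\maketitle

\section{Introduction}

Quark matter at high density and low temperature may exist in the cores of compact stars, where it would be exposed to strong magnetic fields. If the quarks are unpaired, it is not an ordinary Fermi liquid. Transverse gluons are screened only dynamically, and the specific heat acquires a $T\ln T$ term followed by fractional powers of $T$.\cite{hol,ipp}

Sato and Tatsumi found that the same mechanism gives a $g^2T^2\ln T$ term in the spin susceptibility.\cite{st} They developed this Fermi-liquid analysis in Ref.~\citen{ts}, and the spin response was also studied in Ref.~\citen{pal}. These works leave out the orbital motion of the quarks. The full susceptibility of massless quarks has recently been computed at two loops by Ferreira {\it et al.}\cite{fer} Their result diverges like $\ln T$ and applies only when $2\pi T$ exceeds the Debye mass. They anticipated that resummation would replace the divergence by an $\alpha_s\ln\alpha_s$ term, and left that calculation open. For electrons, the orbital susceptibility is known in the dense Coulomb gas at $T=0$,\cite{vrg} and its nonanalytic corrections have been studied for short-range forces in two dimensions.\cite{may}

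In this paper we obtain the full susceptibility at temperatures below the Debye mass, by hard-dense-loop (HDL) resummation in a weak field. As in Ref.~\citen{ipp}, we collect the nonanalytic terms in the gluon ring diagrams. Differentiating these with respect to the field generates the self-energy and vertex corrections together. The main results are Eq.~(\ref{zero}) at $T=0$, Eq.~(\ref{main}) at finite temperature, and Eq.~(\ref{spin}) for the spin part.

\section{Magnetic susceptibility at $T=0$ within HDL resummation}

We define the susceptibility from the thermodynamic potential per unit volume,
\begin{equation}
\chi_M=-\left.\frac{\partial^2\Omega}{\partial B^2}\right|_{B=0}.
\end{equation}
The limit $B\to0$ is taken before $T\to0$, so there are no de Haas--van Alphen oscillations. Flavor $f$ has charge $e_f$, chemical potential $\mu_f$, Fermi momentum $k_f>0$ and velocity $v_f=k_f/\mu_f$. We write $N_g=N_c^2-1=2N_cC_F$, $\alpha_s=g^2/4\pi$ and
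\begin{equation}
m_{D,f}^2=\frac{g^2\mu_fk_f}{2\pi^2},\qquad M_D^2=\sum_fm_{D,f}^2,\qquad \nu_f=\frac{e_f}{\mu_f},
\end{equation}
so that $\nu_fB$ is the cyclotron frequency.

We use the standard HDL power counting,\cite{ipp,kur} with $g\to0$ at fixed $T/M_D$ and $v_f$. Gluons with frequency and momentum of order $M_D$ contribute $O(\nu_f^2M_D^2)=O(e^2g^2)$ to $\chi_M$ through the ring diagrams. Corrections to the HDL self-energy and interactions among soft gluons carry further powers of $g$. Hard gluons contribute a constant of order $e^2g^2$, but their thermal correction, $O(e^2g^2T^2/\mu^2)$ up to logarithms, is of higher order.

In the temporal gauge the nonzero Matsubara modes $\omega_n=2\pi nT$ give
\begin{equation}
\Omega_{\rm ring}=N_gT\sum_{n\ge1}\int\frac{d^3q}{(2\pi)^3}\ln\det K(\omega_n,\bq),\qquad
K_{ij}=(\omega^2+q^2)\delta_{ij}-q_iq_j+\Pi_{ij}.
\label{ring}
\end{equation}
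The HDL self-energy is the response function of the linearized Vlasov equation.\cite{bla} The field $B\bb$, with $|\bb|=1$, commutes with color. It therefore only adds the Lorentz term $e_fB({\bm v}\times\bb)\cdot\partial_{\bp}$ to the streaming operator, as in an electron plasma.\cite{pla} This gives
\begin{equation}
\Pi_{ij}=\sum_fm_{D,f}^2v_f^2\,\omega\left\langle n_i\,(\omega+iv_f\bq\cdot\bn-\nu_fBL)^{-1}\,n_j\right\rangle,
\qquad L=(\bb\times\bn)\cdot\partial_{\bn},
\label{vlasov}
\end{equation}
where the bracket is the average over the unit vector $\bn$. The static mode does not depend on $B$ at this order, since a static potential induces an isotropic distribution, which $L$ annihilates.

We expand Eq.~(\ref{vlasov}) to second order in $B$. Take $\bq$ along the third axis and put $t=\omega/q$ and $x=n_3$. For each flavor define
\begin{equation}
s=\frac{t}{v_f},\quad D=1+s^2,\quad A=\arctan\frac1s,\quad r=\frac1{s+ix},\quad u_i=n_ir .
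\end{equation}
Since $L$ can be integrated by parts on the sphere, the first- and second-order terms are
\begin{equation}
\Pi^{(1)}_{ij}=\frac{B\omega}{q^2}\sum_fm_{D,f}^2\nu_f\langle u_iLu_j\rangle,\qquad
\Pi^{(2)}_{ij}=-\frac{B^2}{q^2}\sum_fm_{D,f}^2\nu_f^2\,s\,\langle r(Lu_i)(Lu_j)\rangle .
\label{pi12}
\end{equation}
The averages we need follow from $\langle r\rangle=A$ and $\langle(1-x^2)r\rangle=DA-s$ by differentiation in $s$:
\begin{equation}
\langle r^2\rangle=\frac1D,\quad \langle r^3\rangle=\frac s{D^2},\quad
\langle(1-x^2)r^2\rangle=2(1-sA),\quad \langle(1-x^2)r^5\rangle=\frac{2s}{3D^3}.
\end{equation}

At $B=0$ we have $K={\rm diag}(K_T,K_T,t^2K_L)$, with $K_T=\omega^2+q^2+P$, $K_L=q^2+Q$ and
\begin{equation}
P(t)=\frac12\sum_fm_{D,f}^2v_f^2\,s(DA-s),\qquad Q(t)=\sum_fm_{D,f}^2(1-sA).
\end{equation}
The first-order term is the Hall response. It is antisymmetric, with
$\langle u_iLu_j\rangle=\frac12\epsilon_{ijk}\langle r^2(b_k-n_k\,\bn\cdot\bb)\rangle$. Hence
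$\Pi^{(1)}_{ij}=(B\omega/q^2)\epsilon_{ijk}Y_k$, where ${\bm Y}=(b_1J/2,\,b_2J/2,\,b_3H)$ and
\begin{equation}
H(t)=\sum_fm_{D,f}^2\nu_f(1-sA),\qquad J(t)=\sum_fm_{D,f}^2\nu_f\left(sA-\frac{s^2}D\right).
\end{equation}

Only the diagonal elements of $\Pi^{(2)}$ enter the determinant at order $B^2$. The angular integral in Eq.~(\ref{ring}) is equivalent to an average over $\bb$, which replaces $(Lu)^2$ by $\frac13(\nabla u)^2$, with $\nabla$ the gradient on the sphere. Let a prime denote $\partial_x$. Using $r'=-ir^2$ and $u_3=-i(1-sr)$, we find
\begin{align}
\sum_{i=1,2}\langle r(\nabla u_i)^2\rangle
&=\left\langle(1+x^2)r^3-\tfrac23x(1-x^2)(r^3)'+\tfrac1{12}(1-x^2)^2(r^3)''\right\rangle=\tfrac43\langle r^3\rangle,\nonumber\\
\langle r(\nabla u_3)^2\rangle&=s^2\langle(1-x^2)r^5\rangle ,
\end{align}
after integrating by parts in the first line. Thus $\Pi^{(2)}_{11}+\Pi^{(2)}_{22}=-B^2U/q^2$ and $\Pi^{(2)}_{33}=-B^2t^2V/q^2$, where
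\begin{equation}
U(t)=\frac49\sum_fm_{D,f}^2\nu_f^2\frac{s^2}{D^2},\qquad
V(t)=\frac29\sum_f\frac{m_{D,f}^2\nu_f^2}{v_f^2}\frac{s^2}{D^3}.
\end{equation}
The $B^2$ term of $\ln\det K$, averaged over $\bb$, is then
\begin{equation}
\frac{B^2}{q^2}\left[-\frac U{K_T}-\frac V{K_L}+\frac{t^2H^2}{3K_T^2}+\frac{J^2}{6K_TK_L}\right].
\end{equation}
Changing the integration variable from $q$ to $t$, we obtain
\begin{align}
\chi_{\rm ring}&=-\frac{N_g}{\pi^2}\,T\sum_{n\ge1}I(\omega_n),\qquad I(\omega)=\omega\int_0^\infty dt\,w(t,\omega),\label{chiring}\\
w&=-\frac U{Z_T}-\frac V{Z_L}+\frac{t^4H^2}{3Z_T^2}+\frac{t^2J^2}{6Z_TZ_L},\label{w}
\end{align}
with $Z_T=\omega^2(1+t^2)+t^2P$ and $Z_L=\omega^2+t^2Q$.

At large frequency $I=I_\infty+O(\omega^{-3})$, where
\begin{equation}
I_\infty(\omega)=-\frac1\omega\int_0^\infty dt\left(\frac U{1+t^2}+V\right)
=-\frac{g^2}{144\pi\omega}\sum_fe_f^2\left[1+\frac{8v_f^2}{(1+v_f)^2}\right].
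\label{tail}
\end{equation}
This is the part of $I$ linear in $g^2$, so it is already contained in the two-loop diagram. At $T=0$ it extends from $M_D$ to the hard scale and gives, for any quark masses, the term
\begin{equation}
\frac{N_gg^2}{288\pi^4}\sum_fe_f^2\left[1+\frac{8v_f^2}{(1+v_f)^2}\right]\ln\frac1g
\label{log}
\end{equation}
in $\chi_M$. As a check, take the electron gas, with $N_g\to1$, $g^2\to2e^2$ and $v\ll1$. Dividing by the Landau susceptibility $-e^2v/12\pi^2$ gives $(4/9\pi)^{1/3}(r_s/6\pi)\ln r_s=0.0276\,r_s\ln r_s$, where $r_s$ is the usual density parameter. This is the known high-density logarithm.\cite{vrg}

For massless quarks we can also fix the constant. Set both $\overline{\rm MS}$ scales of Ref.~\citen{fer} equal to $\bar\Lambda$ and restore the factor $e^2$. Through two loops, Eq.~(4.1) of that paper reads
\begin{equation}
\chi_{2}=\sum_f\frac{N_ce_f^2}{12\pi^2}\left\{\ell+{\cal N}+\frac{C_F\alpha_s}{16\pi}
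\left[12\ell+20{\cal N}+16\gamma_E-23+16y{\cal M}+(1+4y^2){\cal Z}\right]\right\}.
\end{equation}
Here $\ell=2\ln(4\pi T/\bar\Lambda)$, $y=\mu_f/2\pi T$, $z=\frac12-iy$, ${\cal N}=2\,{\rm Re}\,\psi(z)$, ${\cal M}=2\,{\rm Im}\,\psi'(z)$ and ${\cal Z}=2\,{\rm Re}\,\zeta(3,z)$. The static-mode term also found there is $O(e^2g^3T/\mu)$, beyond our order. For $y\to\infty$ we have ${\cal N}\simeq2\ln y$, $y{\cal M}\to2$ and $y^2{\cal Z}\to-1$, so
\begin{equation}
\chi_{2}\simeq\sum_f\frac{N_ce_f^2}{12\pi^2}\left\{\left(1+\frac{3C_F\alpha_s}{4\pi}\right)\ln\frac{4\mu_f^2}{\bar\Lambda^2}
+\frac{C_F\alpha_s}\pi\left[\ln\frac{\mu_fe^{\gamma_E}}{2\pi T}+\frac5{16}\right]\right\}.
\label{hard}
\end{equation}
On the other hand, Eq.~(\ref{tail}) with $v_f=1$ gives, for $\Lambda\gg T$,
\begin{equation}
-\frac{N_g}{\pi^2}\,T\sum_{0<\omega_n<\Lambda}I_\infty(\omega_n)
=\sum_f\frac{N_ce_f^2}{12\pi^2}\,\frac{C_F\alpha_s}\pi\ln\frac{\Lambda e^{\gamma_E}}{2\pi T}.
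\label{overlap}
\end{equation}
This reproduces the infrared divergence of Eq.~(\ref{hard}) exactly, which is a second independent check. We now add the ring sum and remove the double counting, as was done for the pressure in Ref.~\citen{kur}:
\begin{equation}
\chi_M=\chi_{2}-\frac{N_g}{\pi^2}\,T\sum_{n\ge1}\left[I(\omega_n)-I_\infty(\omega_n)\right].
\label{match}
\end{equation}

To take $T\to0$ we need the integral of $I$. Since $w$ is rational in $\omega^2$, for $\Lambda\gg M_D$ we get
\begin{align}
\int_0^\Lambda I\,d\omega=\frac12\int_0^\infty dt\bigg\{&-\frac U{1+t^2}\ln\frac{\Lambda^2(1+t^2)}{t^2P}-V\ln\frac{\Lambda^2}{t^2Q}\nonumber\\
&+\frac{t^2H^2}{3(1+t^2)P}+\frac{J^2}{6\,[P-(1+t^2)Q]}\ln\frac{P}{(1+t^2)Q}\bigg\}.
\end{align}
For $v_f=1$ put $t=\cot\theta$, $\pi_L=(1-\theta\cot\theta)/\sin^2\theta$ and $\pi_T=(1-\pi_L)/2$. Then $P=M_D^2\pi_T$, $Q=M_D^2\pi_L\sin^2\theta$, $H=H(0)\pi_L\sin^2\theta$ and $J=2H(0)\pi_T\sin^2\theta$. With $\int_0^{\pi/2}\sin^2\theta\cos^2\theta\ln\cos\theta\,d\theta=\frac\pi{16}(\frac14-\ln2)$, the integral becomes
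\begin{equation}
\int_0^\Lambda I\,d\omega=-\frac{g^2\sum_fe_f^2}{48\pi}\left[\ln\frac{2\Lambda}{M_D}-\frac14+c_1-\eta c_2\right],\qquad
\eta=\frac{(\sum_fe_f\mu_f)^2}{\sum_fe_f^2\,\sum_f\mu_f^2},
\label{softint}
\end{equation}
where
\begin{align}
c_1&=-\frac8{3\pi}\int_0^{\pi/2}d\theta\,\sin^2\theta\cos^2\theta\,\ln(\pi_T^2\pi_L),\nonumber\\
c_2&=\frac4\pi\int_0^{\pi/2}d\theta\,\sin^2\theta\left[\frac{\pi_L^2\cos^2\theta}{\pi_T}+\frac{2\pi_T^2\ln(\pi_L/\pi_T)}{\pi_L-\pi_T}\right].
\end{align}
A quadrature by hand with step $\pi/12$ gives $c_1\approx0.57$ and $c_2\approx0.50$. Inserting Eqs.~(\ref{hard}), (\ref{overlap}) and (\ref{softint}) into Eq.~(\ref{match}), we see that $T$ and $\Lambda$ both drop out:
\begin{align}
\chi_M(T=0)=\sum_f\frac{N_ce_f^2}{12\pi^2}\bigg\{&\left(1+\frac{3C_F\alpha_s}{4\pi}\right)\ln\frac{4\mu_f^2}{\bar\Lambda^2}\nonumber\\
&+\frac{C_F\alpha_s}\pi\left[\ln\frac{2\mu_f}{M_D}+\frac1{16}+c_1-\eta c_2\right]\bigg\}.
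\label{zero}
\end{align}
The $\alpha_s\ln\alpha_s$ term is paramagnetic, as expected in Ref.~\citen{fer}. The term with $\eta$ comes from diagrams in which the two external fields attach to different quark loops. Screening promotes these diagrams to order $\alpha_s$.

\section{Magnetic susceptibility at finite temperature}

We return to arbitrary quark masses and hold the $\mu_f$ fixed. The free gas has $\partial\chi_M/\partial\mu_f=N_ce_f^2/6\pi^2k_f$, which determines its Sommerfeld correction. The hard constant cancels in the difference from $T=0$, leaving
\begin{equation}
\chi_M(T)-\chi_M(0)=-\frac{N_cT^2}{36}\sum_f\frac{e_f^2\mu_f}{k_f^3}
-\frac{N_g}{\pi^2}\left[T\sum_{n\ge1}I(\omega_n)-\int_0^\infty\frac{d\omega}{2\pi}I(\omega)\right].
\label{diff}
\end{equation}
The bracket is finite when a common cutoff is removed. This formula holds for any fixed $T/M_D$. For $T\ll M_D$ it is controlled by the behavior of $I$ at small $\omega$, which we now determine.

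At small $t$,
\begin{gather}
P=\gamma t-M_D^2t^2+O(t^3),\qquad Q=M_D^2+O(t),\qquad H=H_0-H_1t+O(t^2),\nonumber\\
J=H_1t+O(t^2),\qquad U=U_2t^2+O(t^4),\qquad V=O(t^2).
\end{gather}
The coefficients are given by five flavor sums,
\begin{gather}
S_1=\sum_fk_f^2,\qquad S_2=\sum_f\mu_fk_f,\nonumber\\
E_0=\sum_fe_fk_f,\qquad E_1=\sum_fe_f\mu_f,\qquad E_2=\sum_f\frac{e_f^2\mu_f}{k_f},
\end{gather}
through
\begin{equation}
(\gamma,\ M_D^2,\ H_0,\ H_1,\ U_2)=\frac{g^2}{2\pi^2}\left(\frac\pi4S_1,\ S_2,\ E_0,\ \frac\pi2E_1,\ \frac49E_2\right).
\end{equation}
In particular, $\gamma$ is the Landau-damping coefficient. Put
\begin{equation}
t_0=(\omega^2/\gamma)^{1/3},\qquad \phi=\frac{t^3}{t^3+t_0^3},
\end{equation}
and note that $\int_0^1(1-\phi)dt=O(t_0)$.

For $t>1$ we have $w(t,0)=O(t^{-4})$, and setting $\omega=0$ changes the $t$ integral by $O(t_0^3)$. For $t<1$ we first replace $Z_L$ by $t^2Q$. This changes the integral of the second term of Eq.~(\ref{w}) by $O(\omega/M_D)=O(t_0^{3/2})$. It changes the fourth term by $O(\phi t_0^3/t^3)=O(1-\phi)$, and hence its integral by $O(t_0)$. The remaining dependence on $\omega$ is through
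\begin{equation}
\frac{t^3}{Z_T}=\frac{\phi}{\phi P/t+(1-\phi)\gamma(1+t^2)},
\end{equation}
which is a smooth function of $(t,\phi)$ on the unit square. Expanding in $t$ at fixed $\phi$ gives
\begin{equation}
w\to\frac{H_0^2}{3\gamma^2}\frac{\phi^2}{t^2}
+\frac1t\left[\left(\frac{H_1^2}{6\gamma M_D^2}-\frac{U_2}\gamma\right)\phi-\frac{2H_0H_1}{3\gamma^2}\phi^2+\frac{2H_0^2M_D^2}{3\gamma^3}\phi^3\right]+\tilde w(t,\phi),
\label{split}
\end{equation}
with $\tilde w$ smooth. We may set $\phi=1$ in $\tilde w$, again with an error $O(t_0)$. The other integrals are, up to $O(t_0^3)$,
\begin{equation}
\int_0^1\frac{\phi^2}{t^2}dt=\frac{4\pi}{9\sqrt3\,t_0}-1,\qquad
\int_0^1\frac{(\phi,\ \phi^2,\ \phi^3)}{t}dt=-\ln t_0-\left(0,\ \tfrac13,\ \tfrac12\right).
\end{equation}
Therefore
\begin{equation}
I(\omega)=\frac{4\pi H_0^2}{27\sqrt3\,\gamma^2}(\gamma\omega)^{1/3}
+\omega\left[\frac{2\lambda}3\ln\frac{\sqrt\gamma}\omega+\kappa\right]+O(\omega^{5/3}).
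\label{small}
\end{equation}
Here $\lambda$ is the square bracket of Eq.~(\ref{split}) at $\phi=1$, and $\kappa$ is given by a convergent integral:
\begin{align}
\lambda&=-\frac{16E_2}{9\pi S_1}+\frac{\pi E_1^2}{6S_1S_2}-\frac{16E_0E_1}{3\pi S_1^2}+\frac{128E_0^2S_2}{3\pi^3S_1^3},\label{lambda}\\
\kappa&=\int_0^\infty dt\left[w(t,0)-\frac{H_0^2}{3\gamma^2t^2}-\frac{\lambda}{t}\,\Theta(1-t)\right]+\frac{2H_0H_1}{9\gamma^2}-\frac{H_0^2M_D^2}{3\gamma^3}.
\end{align}
Both are independent of $g$.

By the generalized Euler--Maclaurin formula,\cite{nav} a term $\omega^p$ in the small-$\omega$ expansion contributes $T(2\pi T)^p\zeta(-p)$ to the bracket in Eq.~(\ref{diff}). A term $\omega^p\ln\omega$ contributes the derivative of this with respect to $p$. To control the remainder, note that $w$ has poles only at negative $\omega^2$. Our estimates thus hold uniformly for $|\arg\omega|\le\pi/4$, and by Cauchy's inequality the $j$th derivative of the remainder in Eq.~(\ref{small}) is $O(\omega^{5/3-j})$. The ordinary Euler--Maclaurin formula with three derivatives, applied for $\omega\ge2\pi T$, then bounds its contribution by $O(T^{8/3})$. We arrive at
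\begin{align}
\chi_M(T)-\chi_M(0)={}&\frac{64N_g|\zeta(-\frac13)|}{27\sqrt3\,\pi^3}\,
\frac{\left(\sum_fe_fk_f\right)^2}{\left(\sum_fk_f^2\right)^{5/3}}\left(\frac g2\right)^{2/3}T^{4/3}\nonumber\\
&+\frac{N_gT^2}{9\pi}\left[\lambda\left(\ln\frac{\sqrt\gamma}{2\pi T}-12\zeta'(-1)\right)+\frac32\kappa\right]\nonumber\\
&-\frac{N_cT^2}{36}\sum_f\frac{e_f^2\mu_f}{k_f^3}+O\!\left(\frac{e^2T^{8/3}}{\mu^2M_D^{2/3}}\right),
\label{main}
\end{align}
where $\zeta(-\frac13)\approx-0.277$. If the densities are fixed instead, the $\mu_f$ shift by $O(T^2)$. At this order that changes only the nonlogarithmic $T^2$ term.

The $T^{4/3}$ term is paramagnetic and has a simple origin. Thermally excited transverse gluons have momenta $q\sim(\gamma T)^{1/3}$ and a free energy of order $\gamma T^2$. The quarks that damp them move on orbits of radius $R\sim k_F/eB$, so the Hall part of their self-energy is a fraction $1/qR$ of the damping part. The free energy thus changes by about $\gamma T^2/(qR)^2\propto B^2T^{4/3}$. In the specific heat, fractional powers are only subleading corrections.\cite{ipp} Here one of them gives the leading temperature dependence.

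The Hall responses of the flavors cancel at leading order if $E_0=0$. This happens in the flavor-symmetric matter of Ref.~\citen{st}. The Cauchy--Schwarz inequality gives $E_1^2\le E_2S_2$, so in that case
\begin{equation}
\lambda\le-\left(\frac{16}{9\pi}-\frac\pi6\right)\frac{E_2}{S_1}<0,
\end{equation}
because $\pi^2<32/3$. Hence the $T^{4/3}$ and $T^2\ln T$ terms never vanish together, whatever the masses and densities. For massless $u$, $d$ and $s$ quarks with a common $\mu$ and $N_c=3$,
\begin{equation}
\chi_M(T)-\chi_M(0)=-\frac{256\,e^2}{729\pi^2}\,\frac{T^2}{\mu^2}\ln\frac{M_D}T+O\!\left(\frac{e^2T^2}{\mu^2}\right).
\end{equation}
The coupling appears only inside the logarithm. The term comes from $T\ll q\ll(\gamma T)^{1/3}$, where the self-energy dominates the inverse gluon propagator and $g^2$ cancels in Eq.~(\ref{w}).

\section{Spin susceptibility at finite temperature}

The quantity relevant to spontaneous spin polarization is the response of $\bar q\Sigma_zq$.\cite{st,ts} Its $g^2T^2\ln T$ term follows from the same ring sum. Consider one flavor with mass $m$ and Fermi momentum $k$, and add $-h\beta{\bm\Sigma}\cdot\bb$ to the Dirac Hamiltonian $\cH=\ap+\beta m$. We put $\chi_s=-\partial^2\Omega/\partial h^2|_{h=0}$, omitting the square of the magnetic moment.

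We first locate the logarithm. For $h,\omega,q\ll k$ the gluon vertex is spin independent at leading order, so the Zeeman shift cancels between particle and hole. The $h$-dependent corrections of first order in $1/k$ are odd in the spin and cancel in the spin sum. Thus $\Pi^{(1)}$ and $\Pi^{(2)}$ are $g^2hq$ and $g^2h^2$ times functions of $\omega/q$, without the infrared enhancement of Eq.~(\ref{pi12}). Their transverse blocks vanish at $\omega=0$, by parity for $\Pi^{(1)}$ and by the absence of a magnetic mass for $\Pi^{(2)}$. The square of $\Pi^{(1)}$ then contributes to $T^2\ln T$ only at order $g^4$, and the longitudinal part of $\Pi^{(2)}$ is Debye screened.

At order $g^2$ the logarithm therefore comes only from the transverse term $\gamma|\omega|/q$, in the range $q\gg(\gamma|\omega|)^{1/3}$. The $q$ integral of $\ln(1+\gamma|\omega|/q^3)$ contains $-(\gamma/6\pi^2)|\omega|\ln|\omega|$, and the summation rule of \S3 gives
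\begin{equation}
\Omega_{\rm log}=-\frac{N_g\,\gamma(h)}{18\pi}\,T^2\ln\frac{M_D}T ,
\label{omlog}
\end{equation}
where $\gamma(h)$ is averaged over directions and transverse polarizations. At $h=0$ this is the known result.\cite{ipp}

We now compute $\gamma(h)$ to order $h^2$ from the full quark loop. By current conservation $\Pi_{33}=O(\omega^2)$, so we may use the trace $\Pi_{ii}$. Its term linear in $|\omega|$ is proportional to $\int d^3p\,{\rm tr}[\alpha_i\varrho(\bp)\alpha_i\varrho(\bp')]$. Here $\bp'=\bp-\bq$, and $\varrho$ is the discontinuity of the quark propagator $G$ at energy $\mu$. Put $\Delta=k^2-p^2$ and $\Delta'=k^2-p'^2$. After the azimuthal integration,
\begin{equation}
d^3p=\frac\pi{2q}\,d\Delta\,d\Delta',\qquad c\equiv\bp\cdot\bp'=k^2-\tfrac12(\Delta+\Delta'+q^2).
\end{equation}
For $0<q<2k$ the point $\Delta=\Delta'=0$ is inside the integration region. The discontinuity of $\Delta^{-j}$ is proportional to $\delta^{(j-1)}(\Delta)$. The integral therefore picks out the coefficient ${\cal R}$ of $1/\Delta\Delta'$ in $\frac14{\rm tr}[\alpha_iG(\bp)\alpha_iG(\bp')]$, averaged over $\bb$. For the free propagator $G_0=(\mu+\cH)/\Delta$ the numerator of this trace is $3k^2-c$. Thus ${\cal R}=2k^2+q^2/2$, and the flavor contributes $g^2{\cal R}/16\pi$ to $\gamma$ as $q\to0$.

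Write $\beta=\rho_3$ and ${\bm\alpha}=\rho_1{\bm\sigma}$, with two commuting sets of Pauli matrices. The first-order propagator is $G_1=-hb_jX_j/\Delta^2$, where
\begin{align}
X_j&=(\mu+\cH)\rho_3\sigma_j(\mu+\cH)\nonumber\\
&=\rho_3(a\sigma_j-2p_j\,{\bm\sigma}\cdot\bp)+2\mu m\sigma_j+2\mu\rho_2({\bm\sigma}\times\bp)_j+2m\rho_1p_j
\end{align}
and $a=2\mu^2-\Delta$. For the second order we use
\begin{gather}
\textstyle\sum_j\rho_3\sigma_j(\mu+\cH)\rho_3\sigma_j=3(\mu+\cH)-2\ap,\nonumber\\
(\mu+\cH)^3=4\mu^2(\mu+\cH)-\Delta(3\mu+\cH),\nonumber\\
(\mu+\cH)\,\ap\,(\mu+\cH)=\Delta\,\ap+2p^2(\mu+\cH).
\end{gather}
After averaging over $\bb$, these give
\begin{equation}
G_2=\frac{h^2}3\left[\frac{(8\mu^2+4m^2)(\mu+\cH)}{\Delta^3}+\frac{-5\mu+\beta m-\ap}{\Delta^2}\right].
\end{equation}
The trace with $G_2(\bp)$ and $G_0(\bp')$ is
\begin{equation}
\frac{h^2}3\left[\frac{(8\mu^2+4m^2)(3k^2-c)}{\Delta^3\Delta'}+\frac{c-15\mu^2-3m^2}{\Delta^2\Delta'}\right].
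\end{equation}
Since $c$ is linear in $\Delta$, this adds $-h^2/6$ to ${\cal R}$. The term with $\bp$ and $\bp'$ interchanged adds the same amount. The trace with two factors $G_1$ is
\begin{equation}
\frac{h^2}{3}\,\frac{3aa'-2ap'^2-2a'p^2+4c^2+(8\mu^2+12m^2)c-12\mu^2m^2}{\Delta^2\Delta'^2}.
\end{equation}
The coefficient of $\Delta\Delta'$ in its numerator is $3-2-2+2=1$, so it adds $+h^2/3$. The three contributions cancel for every $m$ and every $q<2k$. Hence $\gamma(h)$ has no $h^2$ term, and {\it at fixed chemical potential $\chi_s$ has no $g^2T^2\ln T$ term}.

At fixed density $n$ such a term arises only through the shift of $\mu$. Equation~(\ref{omlog}) and $\partial n/\partial\mu=N_c\mu k/\pi^2$ give
\begin{equation}
\delta\mu_{\rm log}=-\frac{N_gg^2}{72N_ck}\,T^2\ln\frac{M_D}T .
\end{equation}
The free spectrum in the field is $E_\pm^2=p_z^2+(\sqrt{p_\perp^2+m^2}\mp h)^2$, so
\begin{equation}
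n=\frac{N_c}{8\pi^2}\sum_\pm\int dp_z\left[\left(\sqrt{\mu^2-p_z^2}\pm h\right)^2-m^2\right]_+ ,
\end{equation}
where $[\ ]_+$ is the positive part. Differentiating twice in $h$, with the end points included, we get $\partial\chi_s/\partial\mu=\partial^2n/\partial h^2=N_c(k+m^2/k)/\pi^2$. The logarithmic term at fixed density is therefore
\begin{equation}
\delta\chi_s=-\frac{N_gg^2}{72\pi^2}\,\frac{\mu^2}{k^2}\,T^2\ln\frac{M_D}T .
\label{spin}
\end{equation}

This term opposes spin polarization, in agreement with Refs.~\citen{st} and \citen{ts}, but its size is different. The comparison is simplest for $k\ll m$, where the choice of spin basis in those papers plays no role and $\chi_s=N_cmk/\pi^2$. Writing $-\delta\chi_s/\chi_s=\xi\,C_Fg^2(m/k^3)\,T^2\ln(M_D/T)$, we find $\xi=1/36$. The formula of Ref.~\citen{st} gives $1/9$, and Eq.~(15) of the first paper in Ref.~\citen{ts} gives $1/72$. In this limit the cancellation can also be seen directly: $\gamma$ is proportional to $k_\uparrow^2+k_\downarrow^2$, which does not depend on $h$ at fixed $\mu$.

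\section{Summary}

We have derived the magnetic susceptibility of degenerate quark matter with both the orbital motion and gluon screening included. At $T=0$, screening removes the infrared divergence of the two-loop result and gives Eq.~(\ref{zero}) for massless quarks. For $T\ll M_D$ and arbitrary masses, the susceptibility rises as $g^{2/3}T^{4/3}$ unless $\sum_fe_fk_f=0$. In that case it falls as $T^2\ln(M_D/T)$, with a coefficient independent of $g$. The $g^2T^2\ln T$ term of the spin susceptibility is parametrically smaller than either, and is due entirely to the thermal shift of the chemical potential.

These are weak-coupling results for the unpaired phase, with $|e_fB|/\mu_f\ll T\ll\mu_f$. The omission of diagrams beyond the ring sum rests on HDL power counting, as it does for the specific heat. We have not attempted to extend the results to the large couplings at which a ferromagnetic transition has been proposed.

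\end{document}
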